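\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\displaystyle}

\title[A monotone quantity for NLS]{On a monotone quantity for the defocusing cubic Schr\"odinger equation near a Dirac mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small
\noindent{\bf Abstract}\\
We give a short proof of the theorem of Banica and Vega on global existence and weak stability for the one dimensional defocusing cubic Schr\"odinger equation near the solution issued from a Dirac mass. After the conformal transformation, a combination of the mass and the energy turns out to decrease, because its derivative is minus a square. The theorem then follows from the Cauchy--Lipschitz theorem in $H^1$, with no dispersive estimate, no regularization and no Gronwall argument for the mass.

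\medskip
\noindent{\bf R\'esum\'e}\\
Nous donnons une preuve courte du th\'eor\`eme d'existence globale et de stabilit\'e faible de Banica et Vega pour l'\'equation de Schr\"odinger cubique d\'efocalisante, au voisinage de la solution issue d'une masse de Dirac. Elle repose sur une combinaison de la masse et de l'\'energie dont la d\'eriv\'ee est l'oppos\'e d'un carr\'e.
}

\section{Introduction}

This note is concerned with the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{array}{rcl}
-iv_t+v_{xx}-\D\frac1t\left(|v|^2-|a|^2\right)v&=&0,\qquad x\in\R,\quad t>1/t_0,\\[2mm]
v(1/t_0,x)&=&a+\eps_0(x),
\end{array}\right.
\end{equation}
where $a\in\mathbb C$, $t_0>0$ and $\eps_0\in H^1=H^1(\R)$.

We begin with the origin of the problem. Kenig, Ponce and Vega \cite{KPV} showed that the cubic Schr\"odinger equation is ill-posed for a Dirac datum, because of a phase that diverges logarithmically at $t=0$. Removing this phase leads, in the defocusing case, to
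\begin{equation}\label{nls}
iu_t+u_{xx}-\Big(|u|^2-\frac{|a|^2}{t}\Big)u=0 .
\end{equation}
The function $f_a(t,x)=a(it)^{-1/2}e^{ix^2/4t}$ solves \eqref{nls} and starts from a multiple of the Dirac mass. The conformal transformation
$$u(t,x)=\frac{e^{ix^2/4t}}{\sqrt{it}}\,v\Big(\frac1t,\frac xt\Big)$$
turns \eqref{nls} on $(0,t_0)$ into the equation in \eqref{ivp}, and $f_a$ into the constant $a$. The link with the binormal flow, and small data scattering, are treated in \cite{BV,BV2,BV3}.

Throughout, $\|\cdot\|_2$ is the norm of $L^2(\R)$, and
$$\eps=v-a,\qquad \rho=|v|^2-|a|^2,\qquad E(t)=\frac12\|v_x(t)\|_2^2+\frac1{4t}\|\rho(t)\|_2^2 .$$
The equation is understood in the sense of distributions. The following statement is the main result of Banica and Vega in \cite{BV}, where it is Theorem 1.3.

\begin{theorem}\label{main}
Let $a\in\mathbb C$, $t_0>0$ and $\eps_0\in H^1$. Problem \eqref{ivp} has exactly one solution with $v-a\in\mathcal C([1/t_0,\infty),H^1)$. This solution satisfies
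\begin{gather}
\|v_x(t)\|_2^2\le 2E(1/t_0)\qquad\text{for all } t\ge 1/t_0,\label{grad}\\
\int_{1/t_0}^\infty\|\rho(t)\|_2^2\,\frac{dt}{t^2}=4E(1/t_0)-4\lim_{t\to\infty}E(t)\le 4E(1/t_0),\label{pot}\\
\liminf_{t\to\infty}\frac1t\|\rho(t)\|_2^2=0.\label{liminf}
\end{gather}
\end{theorem}

\begin{remark}
In \cite{BV} the bound in \eqref{pot} is printed with a strict sign. It has to be read as above: both sides vanish for $\eps_0=0$, and the argument of \cite[\S4.1]{BV} yields the non-strict inequality. Strictness for all $\eps_0\neq0$ would amount to $\lim E>0$, which is proved neither there nor here.
\end{remark}

The proof in \cite{BV} constructs local $L^2$ solutions by Strichartz estimates, derives a differential inequality for the mass $\|\eps\|_2^2$, continues the solution in $L^2$ by comparing its life span with the growth of the mass, and finally returns to $H^1$. The detour through $L^2$ can be avoided by Segal's method \cite{Se}, since $H^1(\R)$ is an algebra. One difficulty remains: the mass is not conserved, and the energy does not dominate it. The arguments we know, for \eqref{ivp} or for the Gross--Pitaevskii equation in $1+H^1$, meet it with a separate growth estimate. Either a differential inequality for the mass is integrated, as in \cite{BS,BV,dL}, or $v$ is first bounded in $L^\infty$ and the bound is inserted in Duhamel's formula, as in \cite{At}.

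Our observation is that for \eqref{ivp} no such estimate is needed. One has the exact identity
\begin{equation}\label{square}
M(t):=|a|^2E(t)+\frac1{4t}\|\eps(t)\|_2^2,\qquad M'(t)=-\frac1{4t^2}\|\eps-ia\rho\|_2^2 .
\end{equation}
Thus $E$ and $M$ both decrease, and together they control the $H^1$ norm. The only functional inequality in the whole proof is the algebra property of $H^1$.

To our knowledge \eqref{square} has not been noticed before. Its closest relative is the sum of the energy and of a multiple of $\|\operatorname{Re}\eps\|_2^2$ used by Killip, Oh, Pocovnicu and Vi\c{s}an \cite[Lemma 4.3]{KOPV} for a cubic-quintic equation; that quantity is bounded by Gronwall's lemma. The other ingredients are known. The energy and mass laws are computed formally in \cite{BV}. Justifying such laws directly from the integral equation is an idea of Ozawa \cite{Oz}; see \cite{Mi} for non-vanishing boundary conditions and \cite{MMO} for a recent account. The factorization in Lemma \ref{tech} is the one behind the conservative scheme of Delfour, Fortin and Payre \cite{DFP}, and a similar difference quotient appears in \cite{At}.

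Section 2 contains the proof of the theorem, except for a differentiation rule which is checked in Section 3.

\section{The defocusing equation. Proof of Theorem \ref{main}}

We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$, also for the duality between $H^1$ and $H^{-1}$. The group $U(t)=e^{-it\partial_x^2}$ is unitary and strongly continuous on every $H^s$. In terms of $\eps$ the equation reads
\begin{equation}\label{eqeps}
\eps_t=-i\eps_{xx}+\frac it F(\eps),\qquad F(\eps)=\rho v=(\bar a\eps+a\bar\eps+|\eps|^2)(a+\eps).
\end{equation}
Since $F$ is a polynomial in $\eps,\bar\eps$ with no constant term and $H^1$ is an algebra, $F:H^1\to H^1$ is Lipschitz on bounded sets.

Let $I\subset(0,\infty)$ be an interval. A solution $\eps\in\mathcal C(I,H^1)$ of \eqref{eqeps} lies in $\mathcal C^1(I,H^{-1})$, by the equation. For $w(t)=U(-t)\eps(t)$ the product rule in $H^{-1}$ gives $w'=U(-t)(\eps_t+i\eps_{xx})$, that is
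\begin{equation}\label{ode}
w'=\frac it\,U(-t)F(U(t)w).
\end{equation}
The right-hand side is continuous in $H^1$, so $w\in\mathcal C^1(I,H^1)$. Conversely, by the same product rule, every solution $w\in\mathcal C^1(I,H^1)$ of \eqref{ode} gives a solution $\eps=U(t)w$ of \eqref{eqeps}.

\subsection{A priori identities}

\begin{lemma}\label{laws}
If $\eps\in\mathcal C(I,H^1)$ solves \eqref{eqeps}, then $E$ and $M$ are of class $\mathcal C^1$, and
$$E'=-\frac1{4t^2}\|\rho\|_2^2,\qquad M'=-\frac1{4t^2}\|\eps-ia\rho\|_2^2 .$$
\end{lemma}

\begin{proof}
Put $N=\rho v/t\in\mathcal C(I,H^1)$. The functions $\eps$ and $\eps_x$ have the same $L^2$ norms as $w$ and $w_x$, and $w'=iU(-t)N$ in $H^1$. Hence
$$\frac12\frac d{dt}\|\eps_x\|_2^2=\langle\eps_x,iN_x\rangle,\qquad
\frac12\frac d{dt}\|\eps\|_2^2=\langle\eps,iN\rangle=\frac1t\langle\eps,ia\rho\rangle,$$
where the last equality holds because $\rho$ is real. By Lemma \ref{tech}, equation \eqref{eqeps} and $\langle N,iN\rangle=0$,
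$$\frac1{4t}\frac d{dt}\|\rho\|_2^2=\langle N,\eps_t\rangle=\langle N,-i\eps_{xx}\rangle=\langle N_x,i\eps_x\rangle=-\langle\eps_x,iN_x\rangle .$$
So in $E'$ only the derivative of the factor $1/4t$ survives, which is the first identity. It follows that
$$M'=-\frac1{4t^2}\Big(|a|^2\|\rho\|_2^2-2\langle\eps,ia\rho\rangle+\|\eps\|_2^2\Big)=-\frac1{4t^2}\|\eps-ia\rho\|_2^2 .\qedhere$$
\end{proof}

\subsection{Global solutions in $H^1$}

Set $T=1/t_0$. The right-hand side of \eqref{ode} is continuous on $[T,\infty)\times H^1$. For $w$ in a ball of $H^1$ it is bounded and Lipschitz in $w$, uniformly in $t\ge T$. By the Cauchy--Lipschitz theorem in Banach spaces, \eqref{ode} has a unique maximal solution on an interval $[T,T^*)$ with $w(T)=U(-T)\eps_0$. Moreover, $w$ is unbounded if $T^*<\infty$; otherwise $w'$ would be bounded, and $w$ would have a limit at $T^*$ from which it could be continued. But Lemma \ref{laws} gives
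$$\|w(t)\|_{H^1}^2=\|\eps_x(t)\|_2^2+\|\eps(t)\|_2^2\le 2E(t)+4tM(t)\le 2E(T)+4tM(T).$$
Therefore $T^*=\infty$. As \eqref{eqeps} and \eqref{ode} are equivalent, existence and uniqueness are proved.

Since $E$ is nonnegative and nonincreasing, we have \eqref{grad}, and integrating $E'$ over $[T,\infty)$ gives \eqref{pot}. If \eqref{liminf} failed, the integrand in \eqref{pot} would be at least $c/t$ for some $c>0$ and all large $t$, and the integral would diverge. This proves Theorem \ref{main}.\qed

\begin{remark}
Uniqueness also holds if $\eps$ is only assumed to lie in $\mathcal C((T,\infty),H^1)$ and to tend to $\eps_0$ in the sense of distributions as $t\downarrow T$. Indeed, Lemma \ref{laws} gives $E'\ge -E/t$ and $M'\ge-2M/t$, so $tE$ and $t^2M$ are nondecreasing. Hence $w$, and then $w'$, are bounded in $H^1$ near $T$. Thus $\eps(t)$ converges in $H^1$ as $t\downarrow T$, necessarily to $\eps_0$.
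\end{remark}

\begin{remark}
The bound $\|\eps(t)\|_2=O(\sqrt t)$ of \cite{BV} improves to $o(\sqrt t)$. The quantity $\|\eps\|_2^2/t=4(M-|a|^2E)$ has a limit at infinity, and this limit is zero because $\|\eps\|_2^2/t^2\le-8(M'+|a|^2E')$ is integrable. For the solution of \eqref{nls} this means that $\sqrt t\,\|u(t)-f_a(t)\|_2\to0$ as $t\downarrow0$.
\end{remark}

\section{A technical lemma}

\begin{lemma}\label{tech}
Let $\eps\in\mathcal C(I,H^1)\cap\mathcal C^1(I,H^{-1})$, $v=a+\eps$ and $\rho=|v|^2-|a|^2$. Then $\|\rho\|_2^2$ is of class $\mathcal C^1$, with derivative $4\langle\rho v,\eps_t\rangle$.
\end{lemma}

\begin{proof}
Since $\rho(s)-\rho(t)=\operatorname{Re}\big[(v(s)+v(t))\,\overline{(\eps(s)-\eps(t))}\,\big]$, we have
$$\frac{\|\rho(s)\|_2^2-\|\rho(t)\|_2^2}{s-t}=\Big\langle\big(\rho(s)+\rho(t)\big)\big(v(s)+v(t)\big),\ \frac{\eps(s)-\eps(t)}{s-t}\Big\rangle .$$
As $s\to t$, the first entry tends to $4\rho(t)v(t)$ in the algebra $H^1$, and the second tends to $\eps_t(t)$ in $H^{-1}$. The limit is continuous in $t$.
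\end{proof}

\end{document}
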